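\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\ii\pl\bar\pl}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\SL}{S_{\rm L}}

\title[Virasoro conformal blocks from Calabi rigidity]
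{Virasoro conformal blocks and their transition operators from Calabi rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baverez, Guillarmou, Kupiainen, Rhodes and Xie proved that the Virasoro
conformal blocks with central charge $c>25$ are global holomorphic sections of a
line bundle on Teichm\"uller space, and that changes of pants decomposition act
on them by unitary operators, giving a projective representation of the mapping
class group. We give a short proof of these results. The bootstrap formula of
Liouville theory and a curvature computation show that the Fubini--Study form
pulled back by a block does not depend on the decomposition. Calabi's rigidity
theorem then yields both the global sections and the unitary operators. No
Moore--Seiberg move, fusion kernel or boundary Liouville theory is used. We also
obtain convergence of the blocks for every positive value of the momenta, instead
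of almost every value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a two-dimensional conformal field theory (CFT), the correlation function of a
closed Riemann surface is expected to be the squared norm of a vector that
depends holomorphically on the surface \cite{BPZ,FS}. This vector is the
\emph{conformal block}. To write it down, one cuts the surface into pairs of
pants and sums over a basis of a Virasoro module along each cut. The block
depends on the cuts and the correlation function does not. One therefore expects
that moving the cuts multiplies the block by a scalar, and that changing their
isotopy class transforms it by a unitary operator.

For Wess--Zumino--Witten models the blocks form bundles of finite rank,
constructed by Tsuchiya--Ueno--Yamada \cite{TUY}. For the Virasoro algebra with
$c>25$ the rank is infinite, and the expected structure was described in physics
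by Ponsot--Teschner \cite{PT} and Teschner \cite{Tes}; see also the recent work
\cite{CER} on crossing kernels. The rigorous theory rests on the probabilistic
construction of Liouville CFT \cite{DKRV,GRV} and on the DOZZ formula \cite{KRV}.
Guillarmou--Kupiainen--Rhodes--Vargas \cite{GKRV} proved the bootstrap formula,
which identifies the correlation function with the squared norm of the block for
any given system of cuts.

The comparison between different systems of cuts was achieved by
Baverez--Guillarmou--Kupiainen--Rhodes--Xie \cite{BGKRX}. To move a cut, they
differentiate the probabilistic Segal amplitudes, using \cite{BGKR}. To change
the isotopy class, they factor the change into Moore--Seiberg moves \cite{MS}.
Two of these moves require the bootstrap for surfaces with boundary \cite{GRW},
the boundary structure constants, and a Fourier inversion due to
Ghosal--Remy--Sun--Sun. In this article we prove the three main theorems of
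\cite{BGKRX} without these tools. The only facts we take from Liouville theory
are the bootstrap formula of \cite{GKRV} for closed surfaces and the expression
of the correlation function as a moment of a Gaussian multiplicative chaos.

We now set up the statements. Fix $\gamma\in(0,2)$ and let
\[
Q=\frac\gamma2+\frac2\gamma,\qquad c=1+6Q^2,\qquad
\Delta_\alpha=\frac\alpha2\Big(Q-\frac\alpha2\Big),\qquad \R_+=(0,\infty).
\]
For $p\in\R_+$, let $\mc V_p$ be the Hilbert completion of the Verma module of
highest weight $\Delta_{Q+\ii p}$. It is identified with $\ell^2(\mc Y)$, where
$\mc Y$ is the set of Young diagrams. For a vector field
$u=u(z)\pl_z=-\sum_r u_rz^{r+1}\pl_z$ and a univalent map $\psi$, both
holomorphic near the unit circle $\T$, we write
\[
\bL_u=\sum_{r\in\Z}u_r\bL_r,\qquad
\sigma(\psi,u)=\frac{c}{24\pi\ii}\oint_\T u(z)\,{\rm S}(\psi)(z)\,\dd z,
\]
where the $\bL_r$ are the Virasoro generators and ${\rm S}$ is the Schwarzian
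derivative.

A \emph{decorated surface} is a compact connected Riemann surface $\Sigma$ of
genus $\mathbf g$, with $b$ analytic boundary parametrisations $\zeta_k$ and $m$
interior marked points $x_k$ carrying non-zero tangent vectors $Y_k$. A
\emph{decomposition} $\bs\Xi$ cuts it along $i_0=3\mathbf g-3+m+b$ parametrised
analytic curves into $j_0=2\mathbf g-2+m+b\geq1$ marked \emph{building blocks}.
The $j$-th building block is a sphere with $b_j\geq1$ holes and $3-b_j$ marked
points. Its boundary circles are parametrised by maps $\zeta_{jk}$, which become
univalent maps $\psi_{jk}$ of the unit disk after uniformisation. Weights
$\bs\alpha\in(-\infty,Q)^m$ satisfy the \emph{Seiberg bounds} for $\bs\Xi$ if,
for each $j$, the weights on the $j$-th building block have sum greater than
$(2-b_j)Q$. The conformal block $\mc B_{\bs\Xi}(\bp,\bp')$ is a series depending
on momenta $\bp$ attached to the cuts and $\bp'$ attached to $\pl\Sigma$. Precise
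definitions, with the normalisations of \cite{BGKRX}, are in
Section~\ref{sec:setup}.

\begin{theorem}\label{th1}
Let $\bs\alpha$ satisfy the Seiberg bounds for a decomposition $\bs\Xi$ of a
decorated surface. For every $(\bp,\bp')\in\R_+^{i_0+b}$, the series
$\mc B=\mc B_{\bs\Xi}(\bp,\bp')$ converges to a bounded linear form on
$\mc V_{p'_1}\otimes\dots\otimes\mc V_{p'_b}$. It is continuous in $(\bp,\bp')$,
hence locally integrable, with values in $(\ell^2(\mc Y)^{\otimes b})^*$. If $v$
is a holomorphic vector field on $\Sigma$ that extends across $\pl\Sigma$ and
vanishes at the marked points, then the Ward identity
\begin{equation}\label{ward}
-\sum_{k=1}^b\mc B\circ\bL^{(k)}_{\zeta_k^*v}
+\sum_{k=1}^m\Delta_{\alpha_k}v'(x_k)\,\mc B
=\sum_{j=1}^{j_0}\sum_{k=1}^{b_j}\sigma(\psi_{jk},\zeta_{jk}^*v)\,\mc B
\end{equation}
holds between bounded linear forms, where $\bL^{(k)}$ acts on the $k$-th factor.
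In particular, $\sum_k\mc B\circ\bL^{(k)}_{\zeta_k^*v}=0$ if $m=0$ and all the
$\psi_{jk}$ are M\"obius maps.
\end{theorem}

Now let $b=0$. Fix a decorated base surface $\Sigma^\bullet$, with Teichm\"uller
space $\mc T$, and an isotopy class $[\bs\Xi^\bullet]$ of decompositions of
$\Sigma^\bullet$. The graph $\mc G$ recording how the building blocks are glued
determines a product $\rho^{\mc G}(\bp)$ of $j_0$ DOZZ constants, and we set
\[
\mc H^{\mc G}=L^2(\R_+^{i_0},\rho^{\mc G}(\bp)\,\dd\bp).
\]
The dependence on $\bs\alpha$ is left implicit.

\begin{theorem}\label{th2}
Let $\bs\alpha$ satisfy the Seiberg bounds for $[\bs\Xi^\bullet]$.\\
1) There is a holomorphic line bundle $\mc L^{[\bs\Xi^\bullet]}$ on $\mc T$,
whose fibre at $\mc X$ is a line of functions of the decompositions $\bs\Xi$ of
$\mc X$ in the class $[\bs\Xi^\bullet]$, with the following property. For every
$\bp\in\R_+^{i_0}$, the function $\bs\Xi\mapsto\mc B_{\bs\Xi}(\bp)$ belongs to
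this line and defines a holomorphic section
$\mc X\mapsto\mc F^{[\bs\Xi^\bullet]}(\mc X,\bp)$.\\
2) Each compatible metric $g$ on a surface $\Sigma$ representing $\mc X$
determines a Hermitian norm $\|\cdot\|_g$ on the fibre at $\mc X$, and the
Liouville correlation function is
\[
\Big\langle\prod_{k=1}^mV_{\alpha_k}(x_k)\Big\rangle_{\Sigma,g}
=C_0\int_{\R_+^{i_0}}\|\mc F^{[\bs\Xi^\bullet]}(\mc X,\bp)\|_g^2\,
\rho^{\mc G}(\bp)\,\dd\bp,
\]
with $C_0>0$ depending only on $\mc G$.\\
3) In any trivialisation of $\mc L^{[\bs\Xi^\bullet]}$, the functions
$\mc F^{[\bs\Xi^\bullet]}(\mc X,\cdot)$, $\mc X\in\mc T$, span a dense subspace
of $\mc H^{\mc G}$.
\end{theorem}

Let ${\rm Mod}$ be the mapping class group of $\Sigma^\bullet$ relative to the
marked points, and $\widetilde{\rm Mod}$ the one relative to the marked points
and their tangent vectors.

\begin{theorem}\label{th3}
1) Let $\bs\alpha$ satisfy the Seiberg bounds for two classes
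$[\bs\Xi_1^\bullet]$ and $[\bs\Xi_2^\bullet]$, with graphs $\mc G_1$ and
$\mc G_2$. There are a unitary operator
$K=K^{[\bs\Xi_1^\bullet],[\bs\Xi_2^\bullet]}:\mc H^{\mc G_1}\to\mc H^{\mc G_2}$
and a holomorphic isomorphism
$s:\mc L^{[\bs\Xi_1^\bullet]}\to\mc L^{[\bs\Xi_2^\bullet]}$ such that
\begin{equation}\label{transition}
\mc F^{[\bs\Xi_2^\bullet]}(\mc X)
=(K\otimes s(\mc X))\,\mc F^{[\bs\Xi_1^\bullet]}(\mc X)
\qquad\text{for all }\mc X\in\mc T.
\end{equation}
This property determines $K$ up to a constant of modulus one.\\
2) For a class $[\bs\Xi^\bullet]$ as in Theorem \ref{th2}, the map
$\varphi\mapsto K^{[\bs\Xi^\bullet],\varphi^{-1}\cdot[\bs\Xi^\bullet]}$ is a
projective unitary representation of $\widetilde{\rm Mod}$ on $\mc H^{\mc G}$,
and it factors through ${\rm Mod}$.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{BGKRX}, with ``almost every'' momentum
improved to ``every''. As in those statements, the weights are real. We do not
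treat the extension to complex weights or the explicit kernels of the elementary
moves, which \cite{BGKRX} also discusses.

The proof of Theorems \ref{th2} and \ref{th3} rests on one identity. In
holomorphic families of decomposed surfaces,
\begin{equation}\label{key}
\ddb\log\|\mc B\|^2_{\mc H^{\mc G}}=\Pi^*\omega,
\end{equation}
where $\Pi$ is the map to $\mc T$ and $\omega$ is a form on $\mc T$ that involves
no decomposition. By a theorem of Calabi \cite{Cal}, the left-hand side
determines the map $[\mc B]$ into projective Hilbert space up to a constant
unitary operator. Within one isotopy class, this shows that $[\mc B]$ descends to
$\mc T$. Between two classes, it produces $K$. For Theorem \ref{th1} we apply the
bootstrap formula to the double of one building block, and Markov's inequality
for polynomials turns the resulting integral bound into a pointwise one.

Several ideas come from earlier work. Reading the bundle of blocks off the
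correlation function is the point of view of Friedan--Shenker \cite{FS}. The
curvature of the Liouville action is a Bott--Chern computation \cite{BC},
familiar from the Deligne pairing \cite{Del,Ald}. The polarisation argument
behind Calabi's theorem already occurs in \cite[Section 8.3, Appendices B and
C]{BGKRX}. There it proves that the operators of the moves are unitary and
enlarges the range of weights, the necessary pluriharmonicity being deduced from
the moves. Our point is that \eqref{key} can be proved directly. The density
argument (Proposition \ref{density}) is adapted from \cite[Section 7.6]{BGKRX},
where doubling is also used, in Section 7.1, to show that blocks are non-zero.
The cancellation along the cuts in the Ward identity is the usual one
\cite{TUY,Tes}. No result of \cite{BGKRX} is used in the proofs.

\section{Building blocks, conformal blocks and the bootstrap formula}
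\label{sec:setup}

\subsection{Decompositions and model forms}
Let $\D$ be the closed unit disk and $(z_1,z_2,z_3)=(-1,0,1)$. For
$b\in\{1,2,3\}$, let $\mc P_b^\bullet$ be the sphere $\hat\C$ minus the disks
$|z-z_k|<1/4$, $k\leq b$, with marked points $z_k$, $k>b$, decorated by $\pl_z$.

\begin{definition}[\textbf{Decomposition}]
A decomposition of a decorated surface $\Sigma$ is a family of orientation
preserving smooth maps $\Xi_j:\mc P^\bullet_{b_j}\to\Sigma$ that cover $\Sigma$
and embed the interiors disjointly. They are locally biholomorphic near the
boundaries and the marked points, and they match the decorated marked points of
the $\mc P^\bullet_{b_j}$ with those of $\Sigma$. The maps
$\zeta_{jk}(z)=\Xi_j(z_k+z/4)$, $k\leq b_j$, consist of the boundary
parametrisations of $\Sigma$ and of pairs, called \emph{cuts}, satisfying
$\zeta_{jk}(z)=\zeta_{j'k'}(1/z)$ on $\T$. The \emph{gluing graph} $\mc G$
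records these incidences.
\end{definition}

Let $\mu_j$ be the Beltrami coefficient of $\Xi_j$, extended by zero to $\hat\C$,
and let $f_j$ be the quasiconformal diffeomorphism with coefficient $\mu_j$ that
fixes $z_1,z_2,z_3$. It depends holomorphically on $\mu_j$ \cite{AB}. The
\emph{model form} of $\Xi_j$ consists of
\[
\psi_{jk}(z)=f_j(z_k+z/4),\quad \lambda_{jk}=\log\psi_{jk}'(0)\quad(k\leq b_j),
\qquad \lambda_{jk}=\log f_j'(z_k)\quad(k>b_j).
\]
Beltrami coefficients form a convex set, and we take the branches of the
logarithms that are continuous on this set and real at $\mu_j=0$.

\begin{definition}[\textbf{Gluing data}]
Gluing data consist of a gluing graph, maps $\psi_{jk}$ ($k\leq b_j$) into
$\hat\C$ that are univalent near $\D$, and numbers $\lambda_{jk}\in\C$
($k\leq3$). For $k\leq b_j$ we require $\psi_{jk}(0)=z_k$ and
$\psi_{jk}'(0)=e^{\lambda_{jk}}$. For each $j$, the disks $\psi_{jk}(\D)$ must be
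disjoint from each other and from the points $z_k$, $k>b_j$.
\end{definition}

Gluing data define a decorated surface: glue the pieces
$\mc P_j=\hat\C\setminus\bigcup_k\psi_{jk}(\D^\circ)$ by
$\psi_{jk}(z)\sim\psi_{j'k'}(1/z)$, and decorate the marked points by
$e^{\lambda_{jk}}\pl_z$. The model forms of a decomposition of $\Sigma$ give back
$\Sigma$. The data are \emph{closed} if this surface has no boundary. A family of
gluing data, parametrised by a manifold, is \emph{continuous} if the
$\lambda_{jk}$ are continuous and the $\psi_{jk}$ are jointly continuous and
univalent on a fixed disk of radius greater than $1$.

\subsection{Verma modules and the three-point form}
Let $\mc V_p^\circ$ be the algebraic Verma module of highest weight
$h=\Delta_{Q+\ii p}=(Q^2+p^2)/4>1$. It has the monomial basis $\bL_{-\nu}\Psi$,
$\nu\in\mc Y$, where $\Psi$ is the highest weight vector. The number of diagrams
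of size $|\nu|=n$ is $y_n=e^{O(\sqrt n)}$, so
\begin{equation}\label{partitions}
\sum_{\nu\in\mc Y}e^{-\eps|\nu|}<\infty\qquad\text{for all }\eps>0.
\end{equation}
Let $G_n(h)$ be the Gram matrix at level $n$ of the Hermitian form with
$\|\Psi\|=1$ and $\bL_r^*=\bL_{-r}$. Its entries are real polynomials in $h$ of
degree at most $n$. By the Kac determinant formula \cite{KR}, the zeros of
$\det G_n$ are of the form $Q^2/4-(r\gamma/2+2s/\gamma)^2/4\leq0$ with integers
$r,s\geq1$, and $G_n(h)$ is positive definite for $h>0$. We use the orthonormal
basis $e_\nu=\sum_{\nu'}G_n^{-1/2}(\nu,\nu')\bL_{-\nu'}\Psi$. In this basis
$\bL_r$ is a real matrix with transpose $\bL_{-r}$.

Consider one building block, with disks $\bs\psi=(\psi_1,\dots,\psi_b)$, momenta
$p_1,\dots,p_b$ and real weights $\alpha_k$, $k>b$. For a vector field $v$ that
is holomorphic near the building block and vanishes at the $z_k$, $k>b$, set
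\[
D_v=\sum_{k\leq b}\Big(\bL^{(k)}_{\psi_k^*v}+\sigma(\psi_k,\psi_k^*v)\Big)
-\sum_{k>b}\Delta_{\alpha_k}v'(z_k).
\]
Let $\mathfrak g$ be the Lie algebra of those $v$ that are rational with poles
only at the $z_k$, $k\leq b$. The following lemma is classical.

\begin{lemma}[\textbf{Three-point form}]\label{vertex}
There is a unique linear form $w_{\bs\psi}$ on
$\bigotimes_{k\leq b}\mc V^\circ_{p_k}$ with $w_{\bs\psi}(\Psi^{\otimes b})=1$
and $w_{\bs\psi}\circ D_v=0$ for all $v\in\mathfrak g$. Moreover:\\
1) Its value on a monomial of total level $n$ is a real polynomial in the
$h_k=\Delta_{Q+\ii p_k}$, the Taylor coefficients of the $\psi_k$ and the
$1/\psi_k'(0)$. Its degree in the $h_k$ is at most $n$.\\
2) Replacing $\psi_k$ by $\psi_k(q\,\cdot)$ multiplies it by $q^{n}$ on vectors
of level $n$ in the $k$-th factor.
\end{lemma}

\begin{proof}
Let $k\leq b$, $r\geq1$ and $\{k,l,l'\}=\{1,2,3\}$. A unique combination $v$ of
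the fields $(z-z_l)(z-z_{l'})(z-z_k)^{-s}\pl_z$, $0\leq s<r$, satisfies
$\psi_k^*v=(-z^{1-r}+O(z))\pl_z$. These $v$ form a basis of $\mathfrak g$, and
\[
D_v=\bL^{(k)}_{-r}+\text{a combination of ${\rm Id}$ and of the
$\bL_s^{(i)}$, $s\geq0$},
\]
with coefficients independent of the momenta. For $s\geq0$, the operator $\bL_s$
does not raise the level, and its matrix in the monomial basis is affine in $h$.
Induction on the level gives uniqueness and 1). The residue theorem gives
$[D_u,D_v]=D_{[u,v]}$. By the Poincar\'e--Birkhoff--Witt theorem and the
displayed formula, the tensor product is then a free $U(\mathfrak g)$-module
generated by $\Psi^{\otimes b}$, which gives existence. Finally 2) follows from
uniqueness and $q^{\bL_0}\bL_rq^{-\bL_0}=q^{-r}\bL_r$.
\end{proof}

\subsection{Definition of the conformal blocks}
Take gluing data, momenta $\bp,\bp'$ and weights $\bs\alpha$. Each pair $(j,k)$
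carries a real conformal weight $\Delta_{jk}$. It equals $\Delta_{Q+\ii p}$ for a
circle with momentum $p$, and $\Delta_\alpha$ for a marked point with weight
$\alpha$. The amplitude of the $j$-th building block is
\[
\mc A_j=\Gamma_j\,w_{\bs\psi_j},\qquad
\Gamma_j=2^{\Delta_{j2}-\Delta_{j1}-\Delta_{j3}}
\exp\Big(\sum_{k=1}^3(\lambda_{jk}-\ii\pi)\Delta_{jk}\Big).
\]
The conformal block is the contraction of the amplitudes along the cuts:
\begin{equation}\label{block}
\mc B(\bp,\bp')(e_{\nu'_1}\otimes\dots\otimes e_{\nu'_b})
=\sum_{\bs\nu\in\mc Y^{i_0}}\ \prod_{j=1}^{j_0}
\mc A_j(e_{\nu_{j1}}\otimes\dots\otimes e_{\nu_{jb_j}}).
\end{equation}
Here $\nu_{jk}=\nu_i$ if $(j,k)$ is a side of the $i$-th cut, and
$\nu_{jk}=\nu'_l$ if it is the $l$-th boundary circle. The block $\mc B_{\bs\Xi}$
of a decomposition is the block of its model forms.

For closed data and $\bn\in\N^{i_0}$, let $\mc B_\bn(\bp)$ be the finite sum of
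the terms with $|\nu_i|=n_i$ for all $i$. Note that $\mc B_{\bs0}=\prod_j\Gamma_j$
never vanishes. Write $\bh=(\Delta_{Q+\ii p_i})_i$, and $|\bn|$, $|\bh|$ for the
sums of the coordinates. The \emph{plumbed data} with parameter
$\bs\tau\in\C^{i_0}$ are obtained by replacing $(\psi_{jk},\lambda_{jk})$ by
$(\psi_{jk}(e^{\tau_i}\cdot),\lambda_{jk}+\tau_i)$ on one chosen side of the
$i$-th cut, for each $i$. They are defined when all ${\rm Re}\,\tau_i\leq\eps$,
for some $\eps>0$. By Lemma \ref{vertex}, their block is the series
\begin{equation}\label{plumbing}
\mc B^{\bs\tau}(\bp)=\sum_\bn e^{\bs\tau\cdot(\bh+\bn)}\mc B_\bn(\bp).
\end{equation}

\subsection{Liouville correlation functions}
Let $\Sigma$ be closed, with a metric $g$ of scalar curvature $K_g$. Adding the
Seiberg bounds of the building blocks gives $\sum_k\alpha_k>Q\chi(\Sigma)$. Hence
the correlation function
$Z(\Sigma,g)=\langle\prod_kV_{\alpha_k}(x_k)\rangle_{\Sigma,g}$, for a fixed
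positive cosmological constant, is finite and positive \cite{DKRV,GRV}. It is
invariant under diffeomorphisms, and
\begin{equation}\label{weyl}
\frac{Z(\Sigma,e^\phi g)}{Z(\Sigma,g)}
=e^{c\SL(g,e^\phi g)-\sum_k\Delta_{\alpha_k}\phi(x_k)},\qquad
\SL(g,e^\phi g)=\frac1{96\pi}\int_\Sigma(|\dd\phi|_g^2+2K_g\phi)\,{\rm dv}_g.
\end{equation}

The density $\rho^{\mc G}(\bp)$ is the product of the DOZZ constants of the
building blocks, where the two sides of the $i$-th cut carry the weights
$Q+\ii p_i$ and $Q-\ii p_i$. It is continuous and strictly positive on
$\R_+^{i_0}$. Indeed, the Seiberg bounds keep the arguments of the function
$\Upsilon$ in the DOZZ formula \cite{KRV} away from its zeros, and by
$\Upsilon(Q-z)=\Upsilon(z)=\overline{\Upsilon(\bar z)}$ the factors are positive
or occur in conjugate pairs.

Fix once and for all a smooth conformal metric $g_0$ on $\hat\C$, and a smooth
conformal metric $g_{\rm cap}$ on $\D$ equal to $|\dd z|^2/|z|^2$ near $\T$.
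Given closed gluing data, choose a compatible metric $g_\Xi$ on $\Sigma$ that
equals $|\dd z|^2/|z|^2$ near each cut, in the coordinate of the cut. Let
$\hat g_j$ be the smooth metric on $\hat\C$ equal to $g_\Xi$ on $\mc P_j$ and to
$(\psi_{jk})_*g_{\rm cap}$ on the disks. For a compatible metric $g$ on $\Sigma$,
set
\begin{equation}\label{W}
W(g)=c\,\SL(g,g_\Xi)-c\sum_{j=1}^{j_0}\SL(g_0,\hat g_j)
+\sum_{k=1}^m\Delta_{\alpha_k}\log|Y_k|_g^2.
\end{equation}

\begin{theorem}[\textbf{Bootstrap formula}, \cite{GKRV}]\label{bootstrap}
Take closed gluing data and weights satisfying the Seiberg bounds. The series
$\mc B(\bp)=\sum_\bn\mc B_\bn(\bp)$ converges absolutely for almost every $\bp$.
For every compatible metric $g$,
\begin{equation}\label{boot}
Z(\Sigma,g)=C_0\,e^{-W(g)}\,\|\mc B\|^2_{\mc H^{\mc G}},
\end{equation}
where $C_0>0$ depends only on $\mc G$.
\end{theorem}

This is \cite[Theorems 1.1 and 8.4]{GKRV}. The coefficients of the series are
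computed in \cite[Theorem 11.1 and Proposition 11.3]{GKRV} by the Ward recursion
of Lemma \ref{vertex}. The notation there differs from ours as follows. The
factors $|\Gamma_j|^2$ and $e^{-W}$ are gathered in an explicit prefactor. The
formula is written for $g=g_\Xi$, and \eqref{weyl} gives the general case.
Particular piecewise smooth metrics $g_0$ and $g_{\rm cap}$ are used, which only
affects $C_0$ since $\SL(g,g'')=\SL(g,g')+\SL(g',g'')$. Finally, the block is a
power series in plumbing parameters $|q_i|<1$. Our series is its value at
$q_i=e^{-\eps}$ for the data with slightly enlarged disks.

Theorem \ref{bootstrap} gives the norm of a block for one system of cuts. It does
not relate the blocks of different systems as functions of $\bp$. We complement
it with a routine bound.

\begin{lemma}\label{bounded}
On a fixed smooth surface with fixed marked points and weights, $Z(\Sigma,g)$ is
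bounded when $g$ ranges over a $C^\infty$-compact set of metrics.
\end{lemma}

\begin{proof}
Let $X_g$ be the Gaussian free field with mean zero, $G_g$ its covariance, $d_g$
the distance, and $r_g(x)=\lim_{y\to x}(G_g+\log d_g)(x,y)$. Let $M_g$ be the
multiplicative chaos of $\gamma X_g$ with expectation ${\rm dv}_g$, and set
$a=(\sum_k\alpha_k-Q\chi(\Sigma))/\gamma>0$. Integrating out the constant mode
and applying Girsanov's theorem gives \cite{DKRV,GRV}
\[
Z(\Sigma,g)=A_g\,\E\Big[\Big(\int_\Sigma e^{H_g}\,\dd M_g\Big)^{-a}\Big],\qquad
H_g=\frac{\gamma^2}{2}r_g+\gamma\int_\Sigma G_g(\cdot,y)\,\dd\eta_g(y),
\]
where $\eta_g=\sum_k\alpha_k\delta_{x_k}-\frac{Q}{4\pi}K_g{\rm dv}_g$. Here $A_g$
is a constant multiple of
$({\rm v}_g(\Sigma)/\det\Delta_g)^{1/2}\exp(\frac12\iint G_g\,\dd\eta_g\dd\eta_g)$,
with $G_g(x_k,x_k)$ read as $r_g(x_k)$.

On a compact set of metrics, $\log\det\Delta_g$ and $G_g+\log d_g$ are uniformly
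bounded. Hence $A_g\leq C$, and $|H_g|\leq C$ on a fixed closed disk $U$ without
marked points. Also $G_g\leq G_{g_1}+C$ and ${\rm dv}_g\geq C^{-1}{\rm dv}_{g_1}$
for a fixed metric $g_1$. Kahane's inequality says that the expectation of a
convex function of the mass of a chaos increases with the covariance
\cite[Section 2]{RV}. It gives
\[
Z(\Sigma,g)\leq C'\,\E[M_g(U)^{-a}]\leq C''\,\E[M_{g_1}(U)^{-a}].
\]
This is finite because a chaos has negative moments of all orders
\cite[Section 2]{RV}.
\end{proof}

\section{Convergence of conformal blocks and Ward identity}\label{sec:convergence}

From now on the weights satisfy the Seiberg bounds.

\subsection{Decay of the amplitudes}

\begin{lemma}[\textbf{Decay in mean square}]\label{meansquare}
In a continuous family of closed gluing data, each parameter has a neighbourhood
on which $\|\mc B_\bn\|_{\mc H^{\mc G}}\leq Ce^{-\eps|\bn|}$ for some $C,\eps>0$.
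\end{lemma}

\begin{proof}
Take a small compact neighbourhood and a small $\eps>0$, and plumb with
$\tau_i=\eps+\ii\theta_i$, $\bs\theta\in[0,2\pi]^{i_0}$. This gives a continuous
family over a compact set. Locally, its surfaces can be identified with one
smooth marked surface, on which the metrics $g_\Xi$ can be chosen continuous in
the $C^\infty$ topology. Then $W(g_\Xi)$ is continuous, and $Z(\Sigma,g_\Xi)$ is
locally bounded by Lemma \ref{bounded}. By \eqref{boot} and compactness,
$\|\mc B^{\bs\tau}\|\leq C$. Since $|e^{\bs\tau\cdot\bh}|\geq1$, Parseval's
identity applied to \eqref{plumbing} for almost every $\bp$ gives
\[
\sum_\bn e^{2\eps|\bn|}\|\mc B_\bn\|^2
\leq(2\pi)^{-i_0}\int_{[0,2\pi]^{i_0}}\|\mc B^{\bs\tau}\|^2\,\dd\bs\theta
\leq C^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{markov}
Let $J\subset[1,\infty)$ be a compact interval of length $L>0$. Let $N$ and $P$
be real polynomials of degree at most $d$, where $d\geq1$, and assume that all
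complex zeros of $P$ lie in $(-\infty,0]$. Then
\[
\sup_J|N/P|\leq 8e^LL^{-1}d^3\int_J|N/P|.
\]
\end{lemma}

\begin{proof}
Divide $J$ into $d$ intervals $J'$ of length $L/d$. On each of them
$\sup|P|/\inf|P|\leq(1+L/d)^d\leq e^L$. Markov's inequality reads
$\sup_{J'}|N'|\leq2d^3L^{-1}\sup_{J'}|N|$. Therefore
$|N|\geq\frac12\sup_{J'}|N|$ on a subinterval of length $L/(4d^3)$, and
$\sup_{J'}|N|\leq8d^3L^{-1}\int_{J'}|N|$.
\end{proof}

\begin{proposition}[\textbf{Pointwise decay}]\label{decay}
For a building block $\bs\psi$ and a compact interval $I\subset\R_+$, there are
$C,\eps>0$ such that
\begin{equation}\label{expdecay}
|w_{\bs\psi}(e_{\nu_1}\otimes\dots\otimes e_{\nu_b})|
\leq Ce^{-\eps(|\nu_1|+\dots+|\nu_b|)}
\end{equation}
for all momenta in $I^b$. The constants are locally uniform in continuous
families.
\end{proposition}

\begin{proof}
Let $\bar\psi_k(z)=\overline{\psi_k(\bar z)}$. Glue the $k$-th circle of
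$\bs\psi$ to the $k$-th circle of $\bar{\bs\psi}$, for each $k\leq b$, and give
both building blocks the same weights. These closed data satisfy the Seiberg
bounds. By Lemma \ref{vertex}, the coefficients of $w_{\bar{\bs\psi}}$ are the
conjugates of those of $w_{\bs\psi}$. Thus $\mc B_\bn=\Gamma_1\Gamma_2R_\bn$,
where
\[
R_\bn(\bh)=\sum_{|\nu_1|=n_1,\dots,|\nu_b|=n_b}
|w_{\bs\psi}(e_{\nu_1}\otimes\dots\otimes e_{\nu_b})|^2.
\]
Let $J$ be the image of $I$ under $p\mapsto h$. As $|\Gamma_1\Gamma_2|$ and
$\rho^{\mc G}$ are bounded below on $I^b$, Lemma \ref{meansquare} and the
Cauchy--Schwarz inequality give $\int_{J^b}R_\bn\,\dd\bh\leq Ce^{-\eps|\bn|}$.

In the monomial basis, $R_\bn$ is the contraction of $w_{\bs\psi}$ and its
conjugate with $\bigotimes_kG_{n_k}(h_k)^{-1}$. By Cramer's rule and Lemma
\ref{vertex}, it is a polynomial divided by $\prod_k\det G_{n_k}(h_k)$. The
degrees in each variable are at most
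\[
d=1+2|\bn|+|\bn|\,y_{|\bn|}=e^{O(\sqrt{|\bn|})}.
\]
Applying Lemma \ref{markov} in each variable in turn, we get
\[
\sup_{J^b}R_\bn\leq Cd^{3b}e^{-\eps|\bn|}\leq C'e^{-\eps|\bn|/2}.\qedhere
\]
\end{proof}

\subsection{Ward identity}
We say that a linear form \emph{decays} if it satisfies a bound of the type
\eqref{expdecay}. By \eqref{partitions}, such a form is bounded on the Hilbert
tensor product.

For $r\geq1$, let $a_n$ be the squared norm of $\bL_{-r}$ on level $n$, with
$a_n=0$ for $n<0$. The relation
$\bL_r\bL_{-r}=\bL_{-r}\bL_r+2r\bL_0+\frac{c}{12}(r^3-r)$ gives
$a_n\leq a_{n-r}+2r(h+n)+cr^3$, hence $a_n\leq C(1+n+r)^4$. So, for a vector
field $u$ holomorphic near $\T$, there are $C,\delta>0$ with
\begin{equation}\label{energy}
|\langle\bL_ue_\nu,e_{\nu'}\rangle|
\leq C(1+|\nu|+|\nu'|)^2e^{-\delta\,||\nu|-|\nu'||},
\end{equation}
uniformly for $p\in I$. Consequently, if $w$ decays then so does
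$w\circ\bL_u^{(k)}$. Its coefficients depend continuously on $u$ for uniform
convergence on an annulus around $\T$.

\begin{lemma}\label{localward}
1) We have $w_{\bs\psi}\circ D_v=0$ for every vector field $v$ that is
holomorphic near the building block and vanishes at its marked points.\\
2) Let $o(z)=1/z$. If $w$ decays and $u$ is holomorphic near $\T$, then, for any
two factors with the same momentum,
\[
\sum_{\nu\in\mc Y}
w(\bL_ue_\nu\otimes e_\nu\otimes\cdots)
+\sum_{\nu\in\mc Y}w(e_\nu\otimes\bL_{o^*u}e_\nu\otimes\cdots)=0.
\]
\end{lemma}

\begin{proof}
1) Write $v=f\,(z-z_2)(z-z_3)\pl_z$, where the function $f$ is holomorphic near
the building block. By Runge's theorem, $f$ is a uniform limit, on a
neighbourhood of the building block, of rational functions with poles at the
$z_k$, $k\leq b$. The corresponding vector fields lie in $\mathfrak g$. We pass
to the limit using Proposition \ref{decay} and \eqref{energy}.

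2) We have $\bL_{o^*u}=-\sum_ru_r\bL_{-r}$, which is minus the transpose of
$\bL_u$. Expanding both terms in the basis gives two opposite double series. They
converge absolutely by \eqref{energy} and \eqref{partitions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{decay} and \eqref{partitions}, the series \eqref{block}
converges absolutely and its sum decays, uniformly for $(\bp,\bp')$ in a compact
set. This includes building blocks glued to themselves, since \eqref{expdecay}
holds for all momenta. Each term is continuous in $(\bp,\bp')$, so $\mc B$ is
continuous with values in $(\ell^2(\mc Y)^{\otimes b})^*$.

The field $v$ induces a holomorphic vector field $v_j$ near each $\mc P_j$, with
$\psi_{jk}^*v_j=\zeta_{jk}^*v$. By Lemma \ref{localward}, 1), we have
$\mc A_j\circ D_{v_j}=0$. Contract this identity with the other amplitudes and
sum over $j$. The two Virasoro terms at each cut cancel by Lemma
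\ref{localward}, 2). What remains is \eqref{ward}, and all its terms decay.
\end{proof}

\section{Conformal blocks on Teichm\"uller space}\label{sec:teich}

\subsection{Calabi rigidity}
Let $M$ be a connected complex manifold and $H$ a Hilbert space. A map
$\ell:M\to\PP(H)$ is holomorphic if it is locally of the form $[F]$, with $F$
holomorphic and nowhere zero. We set $\omega_\ell=\ddb\log\|F\|^2$, and we write
$H(\ell)$ for the closed span of the lines $\ell(x)$. By the identity theorem,
$H(\ell)$ does not change if $\ell$ is restricted to a non-empty open set. The
next lemma is due to Calabi \cite{Cal}. We include its proof, which does not need
$\ell$ to be an immersion.

\begin{lemma}[\textbf{Rigidity and extension}]\label{calabi}
1) Let $\ell_i:M\to\PP(H_i)$, $i=1,2$, be holomorphic with
$\omega_{\ell_1}=\omega_{\ell_2}$. There is a unitary operator
$K:H(\ell_1)\to H(\ell_2)$ with $\ell_2=K\ell_1$, and it is unique up to a
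phase.\\
2) Let $M$ be simply connected, with a $(1,1)$-form $\omega$. Assume that $M$ is
covered by connected open sets $U_a$ carrying holomorphic maps
$\ell_a:U_a\to\PP(H)$ with $\omega_{\ell_a}=\omega$. Then each $\ell_a$ extends
to a holomorphic map $\ell:M\to\PP(H)$ with $\omega_\ell=\omega$.
\end{lemma}

\begin{proof}
1) Take lifts $F_1,F_2$ on a small ball. The function
$\log\|F_2\|-\log\|F_1\|$ is pluriharmonic, so it is the real part of a
holomorphic function $u$. Replacing $F_1$ by $e^uF_1$, we may assume
$\|F_1\|=\|F_2\|$. The function
\[
\langle F_1(x),F_1(y)\rangle-\langle F_2(x),F_2(y)\rangle
\]
is holomorphic in $(x,\bar y)$ and vanishes for $x=y$, so it vanishes
identically. Hence $F_1(x)\mapsto F_2(x)$ extends to a unitary operator $K$
between the closed spans. The equality $\ell_2=K\ell_1$ holds on the ball, and
therefore on $M$. For uniqueness, suppose that a unitary operator $K$ of
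$H(\ell_1)$ preserves each line $\ell_1(x)$. Then $KF_1=aF_1$, where $a$ is
holomorphic and $|a|=1$. So $a$ is constant and $K=a\,{\rm Id}$.

2) Consider a germ, at a point of $U_a$, of a holomorphic map to $\PP(H)$ with
form $\omega$. By 1), it equals $K\ell_a$ for an isometry $K:H(\ell_a)\to H$, so
it extends to all of $U_a$ with the same form. Such germs can therefore be
continued along every path, and the monodromy theorem applies.
\end{proof}

\subsection{Holomorphic families of decomposed surfaces}
Fix a decomposition $\bs\Xi^\bullet$ of the closed base surface $\Sigma^\bullet$,
and write $\mc H=\mc H^{\mc G}$. Let $\Sigma$ be a decorated surface with a
marking $F:\Sigma^\bullet\to\Sigma$. A decomposition $\bs\Xi$ of $\Sigma$ is
\emph{in the class} $[\bs\Xi^\bullet]$ if $F\circ\bs\Xi^\bullet=\bs\Xi$ after an
isotopy of $F$ relative to the decorated marked points. Then $F$ is holomorphic
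near the cuts and the marked points, so its Beltrami differential lies in
\[
\mc J=\{\text{smooth Beltrami differentials $\mu$ on $\Sigma^\bullet$}:\
|\mu|<1,\ \mu=0\text{ near the cuts and the }x_k\}.
\]
Conversely, $\bs\Xi^\bullet$ is a decomposition for the complex structure $J_\mu$
defined by any $\mu\in\mc J$. Let $\mc B(\mu)$ be its block, a continuous
function of $\bp$, and let $\Pi(\mu)\in\mc T$ be the class of $J_\mu$. The blocks
of the decompositions of $\mc X\in\mc T$ in the class $[\bs\Xi^\bullet]$, for all
choices of tangent vectors, are exactly the $\mc B(\mu)$ with $\Pi(\mu)=\mc X$.

A \emph{slice} is the intersection $M$ of $\mc J$ with the complex span of
finitely many of its elements. It is a convex open subset of that span, and any
two slices lie in a third. We use the following standard facts \cite{EE,Hub}. The
manifold $\mc T$ is contractible, and its cotangent space consists of the
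holomorphic quadratic differentials with at most simple poles at the marked
points. It carries a universal curve $\mc C\to\mc T$ with holomorphic sections
$x_k$. The map $\Pi|_M$ is holomorphic. The pull-back $\mc C_M=\Pi^*\mc C$ is
$M\times\Sigma^\bullet$, with the complex structure of $M$ horizontally and
$J_\mu$ vertically. In particular, $\mc C_M$ is a holomorphic product near the
cuts and the marked points.

\begin{lemma}\label{families}
1) Each point of $\mc T$ has a neighbourhood on which $\Pi$ has a holomorphic
section with values in a slice.\\
2) On each slice, $\mu\mapsto\mc B(\mu)$ is holomorphic and nowhere zero as a map
into $\mc H$. For every $\bp$, the function $\mu\mapsto\mc B(\mu)(\bp)$ is
holomorphic.
\end{lemma}

\begin{proof}
1) Let $J$ be a complex structure on $\Sigma^\bullet$. Approximate the
parametrised cuts in $C^1$ by $J$-analytic ones, and choose $J$-holomorphic
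coordinates at the marked points. This gives holomorphic embeddings into
$(\Sigma^\bullet,J)$ of thin collars of the cuts and of small disks around the
marked points. By isotopy extension, they extend to a diffeomorphism isotopic to
the identity relative to the marked points. Its Beltrami differential $\mu$ lies
in $\mc J$, and $\Pi(\mu)=[J]$. So $\Pi$ is onto.

Next take a disk away from the cuts and the marked points. A holomorphic
quadratic differential that annihilates all Beltrami differentials supported in
this disk vanishes on the disk, hence everywhere. Thus $\dd\Pi_\mu$ maps $i_0$
suitable directions supported in the disk to a basis, and the inverse function
theorem gives the section.

2) On a slice, the coefficients $\mu_j$ depend holomorphically on $\mu$ and
vanish on a fixed neighbourhood of the model disks and marked points. So the
model forms are a continuous family, holomorphic in $\mu$. By Lemma \ref{vertex},
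each $\mc B_\bn(\mu)(\bp)$ is holomorphic in $\mu$ and continuous in $(\mu,\bp)$.
Its integral against a continuous compactly supported function of $\bp$ is then
holomorphic. Being locally bounded in $\mc H$ by Lemma \ref{meansquare},
$\mc B_\bn$ is holomorphic with values in $\mc H$. The series $\sum_\bn\mc B_\bn$
converges locally uniformly in $\mu$, in $\mc H$ by Lemma \ref{meansquare}, and
for each $\bp$ by Proposition \ref{decay}. Finally $\mc B(\mu)\neq0$ by
\eqref{boot}, since $Z>0$.
\end{proof}

\subsection{The curvature identity}
Consider a holomorphic family of closed Riemann surfaces, with a smooth family
$g$ of compatible metrics on the fibres. On the total space set
$R_g=\ddb\log|\xi|_g^2$, where $\xi$ is any local nowhere zero holomorphic vector
field tangent to the fibres. If $g'=e^\phi g$, then $R_{g'}-R_g=\ddb\phi$. On
each fibre $R_g$ restricts to $-\frac12K_g{\rm dv}_g$, so an integration by parts
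gives
\[
\SL(g,g')=-\frac1{48\pi}\int_{\rm fibre}\phi\,(R_g+R_{g'}).
\]
The forms $R_g$ and $R_{g'}$ are closed of type $(1,1)$, and integration along
the fibres commutes with $\pl$ and $\bar\pl$. We obtain the Bott--Chern formula
\begin{equation}\label{bottchern}
\ddb\,\SL(g,g')=\frac1{48\pi}\int_{\rm fibre}\big(R_g^2-R_{g'}^2\big).
\end{equation}

Now fix a smooth family $g$ of compatible metrics on the universal curve $\mc C$,
and view the correlation function as a function $Z$ on $\mc T$. It is smooth, by
\eqref{boot} along the local sections of Lemma \ref{families}. Define
\begin{equation}\label{omega}
\omega=\ddb\log Z+\frac{c}{48\pi}\int_{\rm fibre}R_g^2
+\sum_{k=1}^m\Delta_{\alpha_k}\,x_k^*R_g.
\end{equation}
No decomposition enters this definition.

\begin{proposition}[\textbf{Curvature identity}]\label{curvature}
On every slice $M$, we have $\ddb\log\|\mc B\|^2_{\mc H}=\Pi^*\omega$.
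\end{proposition}

\begin{proof}
Pull $g$ back to $\mc C_M$ and choose the metrics $g_\Xi$ smoothly in $\mu$. By
\eqref{boot},
\[
\log\|\mc B\|^2=\log Z\circ\Pi+W(g)-\log C_0,
\]
so we must compute $\ddb$ of \eqref{W}. As $\mc C_M$ is a product near $x_k$, the
vector $Y_k$ is a holomorphic vertical vector along that section. Hence
$\ddb\log|Y_k|_g^2=x_k^*R_g$. We apply \eqref{bottchern} to the family $\mc C_M$
and to the $j_0$ families $M\times\hat\C$:
\[
48\pi\,\ddb\Big(\SL(g,g_\Xi)-\sum_j\SL(g_0,\hat g_j)\Big)
=\int_\Sigma R_g^2-\int_\Sigma R_{g_\Xi}^2
+\sum_j\int_{\hat\C}\big(R_{\hat g_j}^2-R_{g_0}^2\big).
\]
A $2$-form pulled back from a surface has square zero. This applies to $R_{g_0}$.
It also applies to $R_{\hat g_j}$ on the disks, because
$(\mu,z)\mapsto(\mu,\psi_{jk}(z))$ is a holomorphic embedding of $M\times\D$
under which $\hat g_j$ becomes the fixed metric $g_{\rm cap}$. Outside the disks,
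the map $(\mu,x)\mapsto(\mu,f_j\circ(\Xi_j^\bullet)^{-1}(x))$ is holomorphic on
the $j$-th piece of $\mc C_M$ and carries $g_\Xi$ to $\hat g_j$. Therefore
\[
\sum_j\int_{\hat\C}R_{\hat g_j}^2=\sum_j\int_{\mc P_j}R_{\hat g_j}^2
=\int_\Sigma R_{g_\Xi}^2.
\]
Only $\int_\Sigma R_g^2$ remains, and we recover the pull-back of \eqref{omega}.
\end{proof}

\subsection{Line bundle and Hilbert space of conformal blocks}

\begin{proposition}[\textbf{Descent}]\label{descent}
There is a holomorphic map $\ell=\ell^{[\bs\Xi^\bullet]}:\mc T\to\PP(\mc H)$ such
that $\omega_\ell=\omega$ and $[\mc B(\mu)]=\ell(\Pi(\mu))$ for all
$\mu\in\mc J$.
\end{proposition}

\begin{proof}
Cover $\mc T$ by balls $U_a$ carrying sections $\iota_a:U_a\to M_a$ as in Lemma
\ref{families}. By Proposition \ref{curvature}, the maps
$\ell_a=[\mc B\circ\iota_a]$ have form $\omega$. By Lemma \ref{calabi}, 2), one
of them, say $\ell_0$, extends to a map $\ell$ on $\mc T$ with
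$\omega_\ell=\omega$.

Given $\mu\in\mc J$, take a slice $M$ containing $\mu$ and $M_0$. On $M$, the
maps $[\mc B]$ and $\ell\circ\Pi$ have the same form $\Pi^*\omega$. Also
$H(\ell\circ\Pi)=H(\ell)$, since $\Pi(M)\supset U_0$. By Lemma \ref{calabi}, 1),
we have $[\mc B]=K\ell\circ\Pi$ on $M$ for an isometry $K:H(\ell)\to\mc H$.
Composing with $\iota_0$ gives $\ell_0=K\ell_0$. So $K$ maps $H(\ell)$ onto
itself, and it is a scalar by the uniqueness in the same lemma.
\end{proof}

\begin{proposition}[\textbf{Density}]\label{density}
We have $H(\ell)=\mc H$.
\end{proposition}

\begin{proof}
Take the model forms of $\bs\Xi^\bullet$ and $\bs\theta\in\R^{i_0}$. We first
check that the plumbed data with $\bs\tau=\ii\bs\theta$ come from an element of
$\mc J$. For the chosen side $(j,k)$ of the $i$-th cut, precompose $f_j$ with the
twist $z\mapsto z_k+e^{\ii\theta_i\chi(|z-z_k|)}(z-z_k)$, where $\chi$ is smooth,
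equal to $1$ near $[0,1/4]$ and to $0$ on $[1/3,\infty)$. The new maps are still
holomorphic near the model disks and marked points, so their Beltrami
coefficients define an element of $\mc J$. The map $\psi_{jk}$ becomes
$\psi_{jk}(e^{\ii\theta_i}\cdot)$, and $\lambda_{jk}$ becomes
$\lambda_{jk}+\ii\theta_i$ by continuity in $\bs\theta$. Thus
$\mc B^{\ii\bs\theta}\in H(\ell)$.

Let $u\in\mc H$ be orthogonal to $H(\ell)$. Define $a_\bn\in L^1(\R^{i_0})$,
supported in $[Q^2/4,\infty)^{i_0}$, by
$a_\bn(\bh)\,\dd\bh=\bar u\,\mc B_\bn\,\rho^{\mc G}\dd\bp$. By Lemma
\ref{meansquare}, $\sum_\bn\|a_\bn\|_{L^1}<\infty$. By \eqref{plumbing}, the
Fourier transform of $\sum_\bn a_\bn(\cdot-\bn)$ is
$\bs\theta\mapsto\langle\mc B^{\ii\bs\theta},u\rangle=0$. Hence
\[
\sum_\bn a_\bn(\bh-\bn)=0\qquad\text{for almost every }\bh.
\]
Suppose that $u=0$ almost everywhere on $\{|\bh|<N\}$, which is vacuous for
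$N=0$. On $\{|\bh|<N+1\}$ all the terms with $\bn\neq\bs0$ vanish, so
$a_{\bs0}=0$ there. Since $\mc B_{\bs0}\rho^{\mc G}$ has no zero, $u=0$ there
too. By induction $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
1) Let $\mc L^{[\bs\Xi^\bullet]}$ be the dual of the holomorphic line bundle with
fibres $\ell(\mc X)\subset\mc H$. By Proposition \ref{descent}, each
$\mc B(\mu)$ with $\Pi(\mu)=\mc X$ is a basis of $\ell(\mc X)$. We identify
$G\in\ell(\mc X)^*$ with the function $\mu\mapsto G(\mc B(\mu))$ of the
decompositions of $\mc X$. Each element of $\ell(\mc X)$ has a continuous
representative, by Theorem \ref{th1}, and it is unique since $\rho^{\mc G}>0$.
Evaluation at $\bp$ is thus an element
$\mc F^{[\bs\Xi^\bullet]}(\mc X,\bp)\in\ell(\mc X)^*$, and it corresponds to the
function $\mu\mapsto\mc B(\mu)(\bp)$. In the holomorphic frame dual to
$\mc B\circ\iota_a$ it equals $\mc B(\iota_a(\mc X))(\bp)$, which is holomorphic
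by Lemma \ref{families}.

2) Set $\|G\|_g^2=e^{-W(g)}|G(\mc B(\mu))|^2$, where $\Pi(\mu)=\mc X$ and $W(g)$
is given by \eqref{W} for the data of $\mu$. This does not depend on $\mu$,
because $e^{-W(g)}\|\mc B(\mu)\|^2$ does not, by \eqref{boot}. The stated formula
is \eqref{boot}.

3) In a trivialisation, $\mc F^{[\bs\Xi^\bullet]}(\mc X,\cdot)$ becomes a
non-zero vector of $\ell(\mc X)$. The claim is Proposition \ref{density}.
\end{proof}

\section{Projective representation of the mapping class group}

\begin{proof}[Proof of Theorem \ref{th3}]
1) Let $\ell_i=\ell^{[\bs\Xi_i^\bullet]}$. By Proposition \ref{descent} we have
$\omega_{\ell_1}=\omega=\omega_{\ell_2}$, and by Proposition \ref{density} we
have $H(\ell_i)=\mc H^{\mc G_i}$. Lemma \ref{calabi} gives a unitary operator
$K:\mc H^{\mc G_1}\to\mc H^{\mc G_2}$, unique up to a phase, such that
\begin{equation}\label{lines}
K\ell_1(\mc X)=\ell_2(\mc X)\qquad\text{for all }\mc X\in\mc T.
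\end{equation}
It restricts to a holomorphic isomorphism between the line bundles $\ell_1$ and
$\ell_2$. Let $s$ be the inverse of its transpose. If $e$ spans $\ell_1(\mc X)$
and $e^*$ is the dual basis, then
$\mc F^{[\bs\Xi_1^\bullet]}(\mc X)=e\otimes e^*$, and
\[
(K\otimes s(\mc X))(e\otimes e^*)=Ke\otimes(Ke)^*
=\mc F^{[\bs\Xi_2^\bullet]}(\mc X).
\]
This is \eqref{transition}. Conversely, \eqref{transition} for any $s$ implies
\eqref{lines}, which proves uniqueness.

2) A mapping class $\varphi\in\widetilde{\rm Mod}$ acts on $\mc T$ on the right,
by changing a marking $F$ into $F\circ\varphi$. It acts on classes of
decompositions by $\varphi\cdot[\bs\Xi^\bullet]=[\varphi\circ\bs\Xi^\bullet]$,
which preserves the gluing graph. A decomposition is in the class
$\varphi\cdot[\bs\Xi^\bullet]$ for the marking $F$ if and only if it is in the
class $[\bs\Xi^\bullet]$ for the marking $F\circ\varphi$. Its block does not
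involve the marking. Writing $\ell=\ell^{[\bs\Xi^\bullet]}$, we get
$\ell^{\varphi\cdot[\bs\Xi^\bullet]}(\mc X)=\ell(\mc X\cdot\varphi)$. So the
unitary operator
$U(\varphi)=K^{[\bs\Xi^\bullet],\varphi^{-1}\cdot[\bs\Xi^\bullet]}$ is
characterised, up to a phase, by
\[
U(\varphi)\,\ell(\mc X)=\ell(\mc X\cdot\varphi^{-1})
\qquad\text{for all }\mc X\in\mc T.
\]
The product $U(\varphi_1)U(\varphi_2)$ satisfies this relation for
$\varphi_1\varphi_2$, so it equals $U(\varphi_1\varphi_2)$ up to a phase. The
relation involves $\varphi$ only through its action on $\mc T$, which factors
through ${\rm Mod}$.
\end{proof}

The same uniqueness shows that the composition of the transition operators along
any closed chain of classes, each satisfying the Seiberg bounds, is a scalar. In
particular, the Moore--Seiberg relations hold projectively.

\appendix

\section{The Schwarzian cocycle}

This appendix is not needed for the three theorems. It computes the scalar by
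which a block changes within its line $\ell(\mc X)$. By the definition of
$\Gamma_j$, adding $t$ to the logarithm $\lambda_{jk}$ of the vector at a marked
point multiplies the block by $e^{t\Delta_{jk}}$. The effect of moving the cuts
is given below. These are the two rules that define the Schwarzian line bundle in
\cite[Section 7.5]{BGKRX}, so our line bundle is the same.

\begin{proposition}
Let $\bs\Xi^t$ be a smooth path of decompositions of a closed decorated surface,
holomorphic on a fixed neighbourhood of the boundaries and marked points of the
$\mc P^\bullet_{b_j}$. Let $u_{jk}=(\pl_t\zeta_{jk}/\zeta_{jk}')\pl_z$. Then
\[
\pl_t\mc B_{\bs\Xi^t}(\bp)
=-\sum_{j=1}^{j_0}\sum_{k=1}^{b_j}\sigma(\psi_{jk},u_{jk})\,\mc B_{\bs\Xi^t}(\bp).
\]
\end{proposition}

\begin{proof}
Fix $j$, omit it from the notation, and denote $\pl_t$ by a dot. The field
$\beta_k=(\dot\psi_k/\psi_k')\pl_z$ is holomorphic near $\D$, with $\beta_k(0)=0$
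and $\beta_k'(0)=\dot\lambda_k$. For $v\in\mathfrak g$ and $v_k=\psi_k^*v$, we
have
\[
\dot v_k=[\beta_k,v_k],\qquad
\pl_t\,\sigma(\psi_k,v_k)=\frac{c}{24\pi\ii}\oint_\T\beta_k'''v_k\,\dd z.
\]
By the Virasoro relations this says $\dot D_v=[\bL_\beta,D_v]$, where
$\bL_\beta=\sum_k\bL^{(k)}_{\beta_k}$. Differentiating $\mc A\circ D_v=0$ shows
that $\dot{\mc A}+\mc A\circ\bL_\beta$ is annihilated by all the $D_v$. By Lemma
\ref{vertex} it is a multiple of $\mc A$, and evaluation on $\Psi^{\otimes b}$
gives
\[
\dot{\mc A}+\mc A\circ\bL_\beta=\sum_{k>b}\Delta_{\alpha_k}\dot\lambda_k\,\mc A.
\]
Let $\Phi=f\circ\Xi^{-1}$ be the uniformising map and $a=\dot\Phi\circ\Phi^{-1}$.
This vector field is holomorphic near the building block, with $a(z_k)=0$ and
$a'(z_k)=\dot\lambda_k$ for $k>b$. From $\psi_k=\Phi\circ\zeta_k$ we get
$\beta_k=\psi_k^*a+u_k$. Since $\sigma(\psi_k,\beta_k)=0$, and
$\mc A\circ D_a=0$ by Lemma \ref{localward}, 1), we obtain
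\[
\dot{\mc A}=-\mc A\circ\sum_{k\leq b}\big(\bL^{(k)}_{u_k}+\sigma(\psi_k,u_k)\big).
\]
In particular $\dot{\mc A}$ decays, locally uniformly in $t$, so \eqref{block}
can be differentiated term by term. The Virasoro terms cancel by Lemma
\ref{localward}, 2).
\end{proof}

\end{document}
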